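\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{An Elementary Proof of Strong Existence and Path-by-Path Uniqueness for Fractional SDEs with Integrable Drifts}
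\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study differential equations in $\R^d$ with a drift in $L_q([0,T];L_p(\R^d))$ and additive fractional Brownian noise of Hurst parameter $H<1/2$. Butkovsky, L\^e and Matsuda recently established strong existence and path-by-path uniqueness when $\frac{Hd}p+\frac1q<1-H$ and two further conditions hold. We give a short, self-contained proof of their theorem. It works under weaker assumptions, which for $p\ge2$ cover the whole subcritical range, and it also yields stability estimates and a locally Lipschitz semiflow. The argument rests on a bound for the correlation of the noise at two times and on a stopping argument for the logarithm of the Jacobian. Stochastic sewing, rough paths and exponential moments of Cameron--Martin norms are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

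Let $d\ge1$ and $T>0$, and let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(0,1/2)$. This article concerns the equation
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+dB_t,\qquad t\in[0,T],
\end{equation}
with a drift $b$ in $L_qL_p:=L_q([0,T];L_p(\R^d))$. Without the noise, such an equation may have no solution or many. That the noise restores well-posedness is an instance of \emph{regularization by noise}.

For Brownian noise, strong well-posedness is due to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} when $b$ is bounded, and to Krylov and R\"ockner \cite{KR} when $\frac dp+\frac2q<1$ and $p\ge2$. Davie \cite{Dav} showed that for bounded $b$ and almost every Brownian path, uniqueness holds among all solutions of the integral equation, adapted or not. This is called \emph{path-by-path uniqueness}. Shaposhnikov \cite{Sha} derived it from the regularity of the flow, and Anzeletti, L\^e and Ling \cite{ALL} extended it to the Krylov--R\"ockner class.

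The fractional theory started with Nualart and Ouknine \cite{NO}, and its path-by-path side with Catellier and Gubinelli \cite{CG}. By stochastic sewing, L\^e \cite{Le20} treated $\frac{Hd}p+\frac1q<\frac12-H$, $p\ge2$, and Galeati and Gerencs\'er \cite{GG} treated $\frac{Hd}p+\frac1{\min(q,2)}<1-H$. Scaling points to the weaker condition $\frac{Hd}p+\frac1q<1-H$. Under it, Gu and Yu \cite{GY} constructed strong solutions for $2\le p,q<\infty$ and left uniqueness open.

The closest earlier work is that of Butkovsky, L\^e and Matsuda \cite{BLM}. They prove strong existence and path-by-path uniqueness under the scaling condition and two additional conditions, recalled in \eqref{eq:BLM} below. Their proof bounds the variation of additive functionals by stochastic sewing with controls, and verifies Novikov's condition through fractional Sobolev embeddings. It then lifts the linearized equation to a rough path of arbitrarily high order to obtain moment estimates, and concludes by Shaposhnikov's method.

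Our purpose is to prove their theorem without these tools. The only results of stochastic analysis that we quote are the Mandelbrot--Van Ness representation, Girsanov's theorem for Brownian motion with a bounded drift, and Kolmogorov's continuity criterion. The simpler argument also gives more: the two additional conditions are replaced by a single weaker one, which is void for $p\ge2$.

Section~\ref{sec:main} contains the statements and an outline of the argument. Section~\ref{sec:prelim} gathers elementary lemmas. The key bound is proved in Section~\ref{sec:key} and turned into two pathwise estimates in Section~\ref{sec:path}. The main results are deduced in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

The process $B$ has continuous paths starting at $0$. Its components are independent centered Gaussian processes with $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$. Drifts are Borel functions defined at every point; see Remark~\ref{rem:null} for Lebesgue measurable ones. Given $\omega$ and $(s,x)\in[0,T]\times\R^d$, a \emph{solution from $(s,x)$} is a continuous path $y\colon[s,T]\to\R^d$ such that $\int_s^T|b(r,y_r)|\,dr<\infty$ and
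\begin{equation}\label{eq:ode}
y_t=x+\int_s^tb(r,y_r)\,dr+B_t(\omega)-B_s(\omega),\qquad t\in[s,T].
\end{equation}
Throughout, $H\in(0,\frac12)$ and $p,q\in[1,\infty]$ satisfy
\begin{subequations}\label{eq:par}
\begin{gather}
\gamma:=1-H-\frac{Hd}p-\frac1q>0,\label{eq:par1}\\
H+Hd\Big(\frac1p-\frac12\Big)^+<\frac12.\label{eq:par2}
\end{gather}
\end{subequations}
We check in Section~\ref{sec:par} that the hypotheses of \cite{BLM} imply \eqref{eq:par}. The following theorem therefore contains \cite[Theorem~2.1]{BLM}.

\begin{theorem}[Strong existence and path-by-path uniqueness]\label{thm:main}
Assume \eqref{eq:par} and let $b\in L_qL_p$. There is an event $\Omega^*$ of probability one with the following properties.
\begin{enumerate}
\item[(i)] For every $\omega\in\Omega^*$ and every $(s,x)\in[0,T]\times\R^d$, there is exactly one solution $t\mapsto\Phi_{s,t}(x)(\omega)$ from $(s,x)$.
\item[(ii)] Set $\Phi:=0$ outside $\Omega^*$. Then $\Phi$ is jointly measurable, and $\Phi_{s,t}(x)$ is measurable with respect to $\sigma(B_r-B_s:r\in[s,t])$ augmented by the null sets. In particular, $X_t=\Phi_{0,t}(x)$ is a strong solution of \eqref{eq:sde} with initial value $x$.
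\end{enumerate}
\end{theorem}

The next two statements are by-products of the proof. They correspond to \cite[Theorems~2.3 and~2.6]{BLM}. The norm $\|\cdot\|_{-1}$, defined in \eqref{eq:norm}, is the heat kernel form of the norm of $L_q([0,T];\mathcal B^{-1}_{p,\infty})$; see \cite[Chapter~5]{LR}.

\begin{theorem}[Stability]\label{thm:stab}
Assume \eqref{eq:par}. For $i=1,2$, let $\|b^i\|_{L_qL_p}\le N$ and let $X^i$ be the solution from $(0,x^i)$ with drift $b^i$. Put $\Delta:=|x^1-x^2|+\|b^1-b^2\|_{-1}$. For every $m\in[1,\infty)$ there is $C=C(H,d,p,q,T,m,N)$ such that for $0\le s\le t\le T$,
\[
\|X^1_t-X^1_s-X^2_t+X^2_s\|_{L_m(\Omega)}\le C\Delta(t-s)^\gamma,
\qquad
\Big\|\sup_{r\le T}|X^1_r-X^2_r|\Big\|_{L_m(\Omega)}\le C\Delta.
\]
\end{theorem}

The constant depends on the drifts only through their norms. This includes the case $p=2Hd$, where the constants in \cite{BLM} involve a modulus of uniform integrability.

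\begin{theorem}[Semiflow]\label{thm:flow}
In Theorem~\ref{thm:main}, the event $\Omega^*$ can be chosen so that the following holds on it. We have $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$ for $s\le u\le t$. For every $R\ge1$ and $\kappa\in(0,H)$ there is $C(\omega,R,\kappa)<\infty$ such that
\[
|\Phi_{s,t}(x)-\Phi_{s',t'}(x')|\le C(\omega,R,\kappa)\big(|s-s'|^\kappa+|t-t'|^\kappa+|x-x'|\big)
\]
whenever $s\le t$, $s'\le t'$ and $|x|,|x'|\le R$.
\end{theorem}

\subsection{On parameters}\label{sec:par}

In addition to \eqref{eq:par1}, it is assumed in \cite{BLM} that
\begin{equation}\label{eq:BLM}
\begin{gathered}
p\ge2Hd,\\
\frac{Hd}p<\frac{p^{-1}-q^{-1}}{p^{-1}-2^{-1}}\Big(\frac12-H\Big)
\quad\text{if }p\le\frac1{1-H}\text{ and }q>2.
\end{gathered}
\end{equation}
These assumptions imply \eqref{eq:par2}, as is noted in \cite[Lemma~4.7]{BLM}. Here is a verification. Only $p<2$ needs attention.
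\begin{itemize}
\item If $q\le2$, then \eqref{eq:par1} gives $H+\frac{Hd}p<\frac12$.
\item If $p>\frac1{1-H}$, then $p>4H$ because $4H(1-H)<1$. Together with $p\ge2Hd$, this gives $Hd(\frac1p-\frac12)\le\frac12-\frac p4<\frac12-H$.
\item In the remaining case, multiplying the second line of \eqref{eq:BLM} by $p(\frac1p-\frac12)$ gives $Hd(\frac1p-\frac12)<(1-\frac pq)(\frac12-H)\le\frac12-H$.
\end{itemize}

It is asked in \cite[Section~2.2]{BLM} whether \eqref{eq:par2} can replace the second line of \eqref{eq:BLM}. By Theorem~\ref{thm:main}, it can replace both lines. Moreover, \eqref{eq:par2} follows from \eqref{eq:par1} if $p\ge2$, or $q\le2$, or $Hd\ge1$. In particular, the solutions constructed in \cite{GY} are unique.

\subsection{Strategy of the proof}

\textbf{The key bound.} For a smooth drift, the Jacobian $J$ of the flow solves $\dot J=\nabla b(t,X_t)J$. We need to bound all moments of $J$ in terms of $\|b\|_{L_qL_p}$. The main observation is that it is enough to show that, over a short interval and given the past, $J$ stays close to the identity \emph{with probability at least $3/4$}. Indeed, $J$ is multiplicative, so this controls the increments of $\log(1+|J-\Id|)$ in probability. A stopping argument then gives exponential moments of the logarithm, which are moments of $J$.

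An estimate that only has to hold with probability $3/4$ is cheap. The drift can be removed at the price of a small error in total variation, which requires only the mean of a squared Cameron--Martin norm. Without the drift, second moments of $\int\nabla b(r,x+B_r)\,dr$ over dyadic intervals suffice. Both quantities involve the noise at just two times, and one Gaussian computation bounds both.

\textbf{Existence and uniqueness.} The key bound shows that the flows $\Phi^n$ of mollified drifts $b^n$ have local Lipschitz constants with bounded means. By variation of constants, any solution $y$ differs from $\Phi^n$ by at most such a Lipschitz constant times $\int|b-b^n|(r,y_r)\,dr$. The key bound and the chain rule make this integral small for all $y$ at once.

\textbf{Sources of the ideas.} The gain from working in $L_{p\vee2}$ in Lemma~\ref{lem:two}, and with it the exponent in \eqref{eq:par2}, comes from \cite[Section~4.1]{BLM}. Lemma~\ref{lem:JS} is a known weak form of the John--Nirenberg inequality; see Str\"omberg \cite{Str} and, for processes, \'Emery \cite{Eme}. John--Nirenberg inequalities were applied to additive functionals in \cite{Le22,BLM}, and cutting time into pieces on which a Jacobian changes little is familiar from \cite{CLL}. Lemma~\ref{lem:dyadic} is a dyadic case of Young's estimate in the Besov scale, cf.\ \cite{PT,FS}. The change of measure is a variant of the one in \cite{NO}. Comparison with smooth approximations was used for path-by-path uniqueness in \cite{BFGM,AMP}. Proposition~\ref{prop:trace} is a version of the averaging estimates in \cite{Dav,CG,ALL,BLM}, and its use of open sets goes back to \cite{Dav}. All these steps are proved below.

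\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of vectors and the operator norm of matrices, and $\Id$ for the identity matrix. All matrices have size at most $2d$. We abbreviate $\|\cdot\|_m:=\|\cdot\|_{L_m(\Omega)}$, with $1\le m<\infty$. The total variation of a path $\psi$ is $\|\psi\|_{\var}$. A function on $[0,T]\times\R^d$ is called \emph{smooth} if it is $C^\infty$ and bounded together with each of its derivatives.

\textbf{Convention on constants.} Constants $C$ may depend on $H,d,p,q,T$, and on the parameters $m,N,R,\kappa$ where these occur. They never depend on the supremum norms of smooth functions or of their derivatives.

\textbf{The noise.} The event $\Omega^*$ and the map $\Phi$ will be Borel functions of the path $B$, so we are free to choose the probability space. By \cite{MVN}, we may take
\[
B_t=c_H\int_{-\infty}^t\big[(t-r)^{H-\frac12}-(-r)_+^{H-\frac12}\big]\,dW_r,
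\]
where $W$ is a two-sided Brownian motion and $c_H>0$. Let $\F_t$ be generated by the increments of $W$ up to time $t$ and the null sets. We write $\E^t$ and $\P^t$ for conditioning on $\F_t$. For $0\le s\le t$,
\begin{equation}\label{eq:fresh}
B_t-\E^sB_t=c_H\int_s^t(t-r)^{H-\frac12}\,dW_r .
\end{equation}

\textbf{Exponents.} For $a\ge0$, put
\[
\alpha_a:=aH+\frac{Hd}p,\qquad
\gamma_a:=1-\frac1q-\alpha_a,\qquad
\nu_a:=aH+Hd\Big(\frac1p-\frac12\Big)^+\le\alpha_a .
\]
Condition \eqref{eq:par} says that $\gamma_1=\gamma>0$ and $\nu_1<\frac12$. We can therefore fix $\eta,\beta\in(0,\frac12)$ such that
\begin{equation}\label{eq:beta}
\gamma_a>\beta\quad\text{and}\quad\nu_a+\beta<\tfrac12
\qquad\text{for }a\in\{0,1,1+\eta\}.
\end{equation}
From now on, $a$ is one of these three numbers.

\textbf{Function spaces.} Let $P_\lambda f(x):=\E f(x+\lambda\xi)$, where $\xi$ is a standard Gaussian vector in $\R^d$. For $f$ on $\R^d$ and $F$ on $[0,T]\times\R^d$, set
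\begin{equation}\label{eq:norm}
[f]_a:=\sup_{0<\lambda\le1}\lambda^a\|P_\lambda f\|_{L_p},
\qquad
\|F\|_{-a}:=\big\|t\mapsto[F(t,\cdot)]_a\big\|_{L_q([0,T])}.
\end{equation}
These norms decrease with $a$ and do not increase under convolution with a probability density. Also, $\|F\|_{-a}\le\|F\|_{L_qL_p}$. Since $P_\lambda=P_{\lambda/\sqrt2}P_{\lambda/\sqrt2}$, Young's convolution inequality gives
\begin{equation}\label{eq:heat}
\|\nabla^kP_\lambda f\|_{L_\ell}\le C\lambda^{-a-k-\frac dp+\frac d\ell}[f]_a
\end{equation}
for $k\in\{0,1\}$, $\ell\in[p,\infty]$ and $\lambda>0$ in a bounded set. Consequently,
\begin{equation}\label{eq:shift}
\|\nabla F\|_{-1}\le C\|F\|_{L_qL_p},
\qquad
\|F(\cdot,\cdot+z)-F\|_{-1-\eta}\le C|z|^\eta\|F\|_{-1}.
\end{equation}
For the second bound, note that $\|P_\lambda f(\cdot+z)-P_\lambda f\|_{L_p}\le C\min(1,|z|/\lambda)\lambda^{-1}[f]_1$.

\section{Preliminaries}\label{sec:prelim}

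\subsection{Two estimates for stochastic processes}

The first lemma turns a bound in probability into an exponential moment.

\begin{lemma}[Weak John--Nirenberg inequality]\label{lem:JS}
Let $(L_r)_{r\in[s,t]}$ be a real adapted process with $L_s=0$, whose paths are Lipschitz with a deterministic constant. Suppose that for some $\eps>0$,
\[
\P^r(|L_t-L_r|>\eps)\le\tfrac14\quad\text{a.s., for every }r\in[s,t].
\]
Then $\E^se^{L_t/(3\eps)}$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Choose a finite deterministic grid containing $s$ and $t$, so fine that $L$ changes by at most $\eps$ between neighbouring points. Given $x\ge0$, let $\tau$ be the first grid point at which $L>x+\eps$, and let $\tau=\infty$ if there is none. If $\tau<\infty$, then $x+\eps<L_\tau\le x+2\eps$. Applying the hypothesis on each of the finitely many events $\{\tau=r\}\in\F_r$, we get
\[
\P^s(L_t>x+3\eps)\le\tfrac14\P^s(\tau<\infty),
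\qquad
\P^s(L_t>x)\ge\tfrac34\P^s(\tau<\infty).
\]
By induction, $\P^s(L_t>3k\eps)\le3^{-k}$ for all integers $k\ge0$. The claim follows since $e<3$.
\end{proof}

We use Kolmogorov's criterion in the following form. For a cube it is classical, see \cite[Section~1.4]{Kun}. The general case follows by composing with the nearest point projection onto $Q$.

\begin{lemma}[Kolmogorov]\label{lem:Kol}
Let $Q\subset\R^k$ be compact and convex, let $0<\kappa<\theta\le1$, and let $U$ be a continuous random field on $Q$ with values in a finite-dimensional space. Suppose that for every $m$ and all $z,z'\in Q$,
\[
\|U(z)\|_m\le C_mM,\qquad\|U(z)-U(z')\|_m\le C_mM|z-z'|^\theta.
\]
Then $\big\|\|U\|_{C^\kappa(Q)}\big\|_m\le C'_mM$ for every $m$. The constant $C'_m$ depends only on $Q,\kappa,\theta,m$ and the family $(C_n)_{n\ge1}$.
\end{lemma}

Here the H\"older norm $\|\cdot\|_{C^\kappa(Q)}$ includes the supremum norm.

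\subsection{Linear differential equations}

Let $A$ be a continuous function on $[s,t]$ with values in square matrices. Its \emph{propagator} is defined by $\partial_vJ_{u,v}=A_vJ_{u,v}$ and $J_{u,u}=\Id$. It is invertible, and $J_{u,v}=J_{r,v}J_{u,r}$ for $u\le r\le v$. Let $\D_j[s,t]$ be the partition of $[s,t]$ into $2^j$ intervals of equal length.

\begin{lemma}\label{lem:dyadic}
Let $\eps>0$ satisfy $1+2\eps\le2^{\beta/2}$, and suppose that
\begin{equation}\label{eq:dyadic}
\sum_{I\in\D_j[s,t]}\Big|\int_IA_r\,dr\Big|^2\le\eps^22^{-\beta j}\qquad\text{for all }j\ge0.
\end{equation}
Then $|J_{s,t}-\Id|\le2\eps$.
\end{lemma}

\begin{proof}
For $I=[u,v]$, write $J_{u,v}=\Id+V_I+E_I$ with $V_I:=\int_IA_r\,dr$. If $I'$ and $I''$ are the left and right halves of $I$, then multiplicativity gives
\[
E_I=E_{I'}+E_{I''}+(V_{I''}+E_{I''})(V_{I'}+E_{I'}).
\]
The product has norm at most $|V_{I'}|^2+|V_{I''}|^2+|E_{I'}|^2+|E_{I''}|^2$. So, with $e_j:=\sum_{I\in\D_j[s,t]}|E_I|$ and $\eps_j:=\eps2^{-\beta j/2}$,
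\[
e_{j-1}\le e_j+e_j^2+\eps_j^2 .
\]
Thus $e_j\le\eps_j$ implies $e_{j-1}\le(1+2\eps)\eps_j\le\eps_{j-1}$. Since $A$ is bounded, $e_j=O(2^{-j})$, so $e_j\le\eps_j$ for large $j$. Downward induction gives $e_0\le\eps$. Finally, $|V_{[s,t]}|\le\eps$ by \eqref{eq:dyadic}.
\end{proof}

\section{Key bounds on additive and multiplicative functionals}\label{sec:key}

\subsection{Second moments without drift}

Fix $0\le s<t\le T$ and an $\F_s$-measurable random vector $\zeta$. Put $Z_r:=\zeta+B_r-B_s$ for $r\in[s,t]$, and define
\[
k_a(u,v):=(uv)^{-\alpha_a}\Big(\frac v{v-u}\Big)^{2\nu_a},\qquad0<u<v.
\]

\begin{lemma}[Two-point estimate]\label{lem:two}
For bounded Borel functions $f_1,f_2\colon\R^d\to\R$ and $0<u<v\le t-s$,
\[
\big|\E^s[f_1(Z_{s+u})f_2(Z_{s+v})]\big|\le C[f_1]_a[f_2]_a\,k_a(u,v).
\]
\end{lemma}

\begin{proof}
Condition on $\F_s$. By \eqref{eq:fresh}, the $d$ coordinate pairs of $(Z_{s+u},Z_{s+v})$ are independent and Gaussian. Each has standard deviations $\sigma_1=cu^H$ and $\sigma_2=cv^H$, where $c=c_H/\sqrt{2H}$, and the same correlation $\rho$. The increments of $W$ after time $s+u$ do not enter $Z_{s+u}$. Hence the variance $\sigma_2^2(1-\rho^2)$ of the second variable given the first is at least $c^2(v-u)^{2H}$. Therefore
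\[
\theta:=\frac12\Big(\frac{v-u}v\Big)^H
\quad\text{satisfies}\quad
\theta^2\le\frac{1-\rho^2}4\le1-|\rho|.
\]
It follows that the covariance matrix of each pair remains nonnegative definite when its diagonal is multiplied by $1-\theta^2$. In law, we may thus write
\[
(Z_{s+u},Z_{s+v})=(Y_1+\theta\sigma_1\xi_1,\ Y_2+\theta\sigma_2\xi_2).
\]
Here $(Y_1,Y_2)$, $\xi_1$ and $\xi_2$ are independent Gaussian vectors, the $\xi_i$ are standard, and $Y_i$ has covariance $(1-\theta^2)\sigma_i^2\Id$. As $\theta\le\frac12$, the density of $Y_i$ is at most $C\sigma_i^{-d}$.

Let $\ell:=p\vee2$. We integrate out $\xi_1,\xi_2$, and then apply the Cauchy--Schwarz inequality and \eqref{eq:heat}:
\begin{align*}
\big|\E[P_{\theta\sigma_1}f_1(Y_1)P_{\theta\sigma_2}f_2(Y_2)]\big|
&\le\prod_{i=1,2}\|P_{\theta\sigma_i}f_i(Y_i)\|_{L_\ell(\Omega)}\\
&\le C\prod_{i=1,2}\sigma_i^{-\frac d\ell}(\theta\sigma_i)^{-a-\frac dp+\frac d\ell}[f_i]_a .
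\end{align*}
The last product is $(\sigma_1\sigma_2)^{-\alpha_a/H}\theta^{-2\nu_a/H}[f_1]_a[f_2]_a$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:second}
For every smooth $F$ with scalar, vector or matrix values, and every $j\ge0$,
\begin{gather}
\E^s\sum_{I\in\D_j[s,t]}\Big|\int_IF(r,Z_r)\,dr\Big|^2
\le C\|F\|_{-a}^2(t-s)^{2\gamma_a}2^{-2\beta j},\label{eq:square}\\
\E^s\iint_{s<u<v<t}\frac{|F(u,Z_u)|\,|F(v,Z_v)|}{(v-u)^{2H}}\,du\,dv
\le C\|F\|_{L_qL_p}^2(t-s)^{2\gamma}.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Put $\tau:=t-s$. We first show that for $g\ge0$ and $0<\delta\le\tau$,
\begin{equation}\label{eq:kernel}
\iint_{0<u<v<\tau,\ v-u\le\delta}g(u)g(v)k_a(u,v)\,du\,dv
\le C\|g\|_{L_q([0,\tau])}^2\,\tau^{2\gamma_a-2\beta}\delta^{2\beta}.
\end{equation}
Since $\frac v{v-u}\le1+\frac{\sqrt{uv}}{v-u}$ and $2\nu_a\le1$, we have
\[
k_a(u,v)\le(uv)^{-\alpha_a}+(uv)^{\nu_a-\alpha_a}(v-u)^{-2\nu_a}.
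\]
Both terms have the form $(uv)^{\mu-\alpha_a}(v-u)^{-2\mu}$ with $0\le\mu\le\nu_a$. For such $\mu$, define $\ell$ by $\frac1\ell=1-\mu-\beta$. By \eqref{eq:beta}, $\ell\in(1,2)$ and
\[
\frac1\ell-\frac1q=(\alpha_a-\mu)+(\gamma_a-\beta)>\alpha_a-\mu\ge0.
\]
So H\"older's inequality gives $\|g(u)u^{\mu-\alpha_a}\|_{L_\ell([0,\tau])}\le C\|g\|_{L_q}\tau^{\gamma_a-\beta}$. The function $w^{-2\mu}\one_{(0,\delta]}(w)$ has norm $C\delta^{2\beta}$ in $L_{1/(2\mu+2\beta)}$. As $\frac2\ell+2\mu+2\beta=2$, Young's convolution inequality yields \eqref{eq:kernel}.

For \eqref{eq:square}, we may assume that $F$ is scalar. Write each square as twice an integral over $\{u<v\}\cap I^2$. These triangles do not overlap, and on them $v-u\le2^{-j}\tau$. Now apply Lemma~\ref{lem:two} and \eqref{eq:kernel} with $g(u)=[F(s+u,\cdot)]_a$ and $\delta=2^{-j}\tau$.

For \eqref{eq:energy}, apply Lemma~\ref{lem:two} to $|F|$ with $a=0$, and note that
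\[
k_0(u,v)(v-u)^{-2H}=(u/v)^Hk_1(u,v)\le k_1(u,v).
\]
Then use \eqref{eq:kernel} with $a=1$, $g(u)=\|F(s+u,\cdot)\|_{L_p}$ and $\delta=\tau$.
\end{proof}

\subsection{Removing the drift on a short interval}

For the rest of this section, $b$ is smooth and $\|b\|_{L_qL_p}\le N$. Equation \eqref{eq:ode} is then uniquely solvable for every $\omega$, by the Cauchy--Lipschitz theorem. We let $X$ be a solution on $[s,T]$ whose initial value $X_s$ is $\F_s$-measurable. It is adapted, so it has the same property on $[r,T]$ for every $r\ge s$.

\begin{lemma}\label{lem:TV}
Let $s<t\le T$ and $Z_r:=X_s+B_r-B_s$. For every Borel set $S\subset C([s,t];\R^d)$,
\[
\P^s(X\in S)\le\P^s(Z\in S)+C(t-s)^\gamma .
\]
\end{lemma}

\begin{proof}
Define the bounded adapted process
\[
h_r:=\frac{\cos(\pi H)}{\pi c_H}\int_s^r(r-u)^{-H-\frac12}b(u,Z_u)\,du,\qquad r\in[s,t].
\]
Since $\int_u^v(v-r)^{H-\frac12}(r-u)^{-H-\frac12}dr=\pi/\cos(\pi H)$, Fubini's theorem gives
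\begin{equation}\label{eq:abel}
c_H\int_s^v(v-r)^{H-\frac12}h_r\,dr=\int_s^vb(u,Z_u)\,du,\qquad v\in[s,t].
\end{equation}
Let $\mathcal E:=\exp\big(\int_s^th_r\cdot dW_r-\frac12\int_s^t|h_r|^2dr\big)$, so that $\E^s\mathcal E=1$. By Girsanov's theorem, under $\mathcal E\,d\P$ the process $W-W_s-\int_s^\cdot h_r\,dr$ is a Brownian motion on $[s,t]$, independent of $\F_s$. Put $\tilde B_v:=B_v-\int_s^vb(u,Z_u)\,du$. By \eqref{eq:fresh} and \eqref{eq:abel}, the conditional law of $\tilde B$ given $\F_s$ under the new measure equals that of $B$ under $\P$. Moreover, $Z$ solves \eqref{eq:ode} from $(s,X_s)$ with $\tilde B$ in place of $B$. Hence
\[
\P^s(X\in S)=\E^s[\mathcal E\one_S(Z)]\le\P^s(Z\in S)+\E^s(\mathcal E-1)^+ .
\]
With $M:=\E^s\int_s^t|h_r|^2dr$, It\^o's isometry gives
\[
\E^s(\mathcal E-1)^+=\E^s(1-\mathcal E)^+\le\E^s|\log\mathcal E|\le M^{1/2}+M/2 .
\]
To bound $M$, expand $|h_r|^2$ as a double integral and use that
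\[
\int_v^\infty(r-u)^{-H-\frac12}(r-v)^{-H-\frac12}\,dr=C(v-u)^{-2H},\qquad u<v.
\]
Then \eqref{eq:energy} shows that $M\le C(t-s)^{2\gamma}$.
\end{proof}

\subsection{Linear equations along a solution}

For a smooth function $F$ with values in square matrices, let $J^F_{u,v}(X)$ be the propagator of $r\mapsto F(r,X_r)$.

\begin{proposition}[Key bound]\label{prop:key}
If $\|F\|_{-a}\le N$, then for every $m$ and $t\in[s,T]$,
\[
\|J^F_{s,t}(X)-\Id\|_m\le C(t-s)^{\gamma_a}.
\]
\end{proposition}

\begin{proof}
Write $J:=J^F(X)$. Suppose first that $0<t-s\le\tau_0$, and put $\eps:=K(t-s)^{\gamma_a}$. We will choose a large constant $K$ and then a small constant $\tau_0$. In particular, $\tau_0$ is taken so small that $1+2\eps\le2^{\beta/2}$ and $24m\eps\le1$.

\textbf{Step 1: a bound in probability.} Fix $r\in[s,t)$. Let $S$ be the set of paths $z\in C([r,t];\R^d)$ for which $A_u=F(u,z_u)$ violates \eqref{eq:dyadic} on the interval $[r,t]$. We apply on $[r,t]$, in this order, Lemma~\ref{lem:dyadic}, Lemma~\ref{lem:TV}, and Markov's inequality with \eqref{eq:square}. This gives
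\begin{align*}
\P^r(|J_{r,t}-\Id|>2\eps)\le\P^r(X\in S)
&\le C\sum_{j\ge0}\frac{(t-s)^{2\gamma_a}2^{-2\beta j}}{\eps^22^{-\beta j}}+C(t-s)^\gamma\\
&\le CK^{-2}+C\tau_0^\gamma ,
\end{align*}
where $C$ does not depend on $K$ or $\tau_0$. Choose $K$ and $\tau_0$ so that the right-hand side is at most $\frac14$.

\textbf{Step 2: the logarithm.} For a matrix $M$, put $\varphi(M):=\log(1+|M-\Id|)$. Expanding the product shows that $\varphi(MM')\le\varphi(M)+\varphi(M')$. If $|M-\Id|\le\frac12$, then both $\varphi(M)$ and $\varphi(M^{-1})$ are at most $2|M-\Id|$.

Let $L_r:=\varphi(J_{s,r})$. This process is adapted and starts at $0$. It is Lipschitz with a deterministic constant, because $F$ is bounded. Since $J_{s,t}=J_{r,t}J_{s,r}$,
\[
|L_t-L_r|\le\max\big(\varphi(J_{r,t}),\varphi(J_{r,t}^{-1})\big)\le4\eps
\qquad\text{whenever }|J_{r,t}-\Id|\le2\eps.
\]
By Step 1 and Lemma~\ref{lem:JS}, $\E^se^{L_t/(12\eps)}\le C$. As $m\le1/(24\eps)$, we have
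\[
|J_{s,t}-\Id|^m=(e^{L_t}-1)^m\le L_t^me^{mL_t}\le C\eps^me^{L_t/(12\eps)} .
\]
Therefore $\E^s|J_{s,t}-\Id|^m\le C(t-s)^{m\gamma_a}$.

\textbf{Step 3: long intervals.} If $t-s>\tau_0$, write $J_{s,t}$ as a product of at most $1+T/\tau_0$ factors $J_{u,v}$ with $v-u\le\tau_0$. Each factor is $\F_v$-measurable, and $\E^u|J_{u,v}|^m\le C$ by Step 2. Successive conditioning gives $\E|J_{s,t}|^m\le C$. This suffices, since $t-s$ is bounded below.
\end{proof}

\begin{corollary}\label{cor:key}
Let $f,F,G$ be smooth, where $F,G$ take values in $d\times d$ matrices and $\|F\|_{-a},\|G\|_{-a}\le N$. Then for every $m$ and $t\in[s,T]$,
\begin{gather}
\Big\|\int_s^tf(r,X_r)\,dr\Big\|_m\le C\|f\|_{-a}(t-s)^{\gamma_a},\label{eq:add}\\
\|J^F_{s,t}(X)-J^G_{s,t}(X)\|_m\le C\|F-G\|_{-a}.\label{eq:diff}
\end{gather}
\end{corollary}

\begin{proof}
We may assume that $f$ is scalar and that the norms on the right are positive and finite. Apply Proposition~\ref{prop:key} to
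\[
\begin{pmatrix}0&f/\|f\|_{-a}\\0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}F&(F-G)/\|F-G\|_{-a}\\0&G\end{pmatrix}.
\]
The upper right blocks of the propagators are $\int_s^tf(r,X_r)\,dr/\|f\|_{-a}$ and $(J^F_{s,t}-J^G_{s,t})/\|F-G\|_{-a}$, as one checks by differentiating in $t$.
\end{proof}

\section{Pathwise estimates}\label{sec:path}

\subsection{Flows of smooth drifts}

Let $Q_R:=\{(s,t,x):0\le s\le t\le T,\ |x|\le R\}$. For a smooth drift $b$ with flow $\Phi_{s,t}(x)$, put
\[
\Lambda_{R,\kappa}(b):=\|\Phi\|_{C^\kappa(Q_R)}+\sup_{Q_R}|\nabla\Phi|,
\]
where $\nabla$ is the derivative in $x$.

\begin{proposition}\label{prop:flow}
If $b$ is smooth and $\|b\|_{L_qL_p}\le N$, then $\E\Lambda_{R,\kappa}(b)\le C$ for all $R\ge1$ and $\kappa\in(0,H)$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:Kol} for $\Phi$ and $\nabla\Phi$. All bounds below hold for every $m$, so products are handled by H\"older's inequality. Let $F:=\nabla b$, so that $\|F\|_{-1}\le C$ by \eqref{eq:shift}. For $\F_s$-measurable $\zeta$ we have $\nabla\Phi_{s,t}(\zeta)=J^F_{s,t}(\Phi_{s,\cdot}(\zeta))$. Hence, by Proposition~\ref{prop:key},
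\begin{equation}\label{eq:jac}
\|\nabla\Phi_{s,t}(\zeta)\|_m\le C.
\end{equation}

\textbf{Step 1: increments in $t$.} Let $s\le t\le t'$. We use \eqref{eq:add} with $f=b$ and $a=0$, noting that $\gamma_0>H$. We also use Proposition~\ref{prop:key} and the identity $J_{s,t'}-J_{s,t}=(J_{t,t'}-\Id)J_{s,t}$. These give
\begin{equation}\label{eq:time}
\begin{aligned}
\|\Phi_{s,t'}(x)-\Phi_{s,t}(x)\|_m&\le C(t'-t)^H,\\
\|\nabla\Phi_{s,t'}(x)-\nabla\Phi_{s,t}(x)\|_m&\le C(t'-t)^\gamma .
\end{aligned}
\end{equation}

\textbf{Step 2: increments of $\Phi$ in $(s,x)$.} Let $s'\le s\le t$, and put
\[
X:=\Phi_{s,\cdot}(x),\qquad X':=\Phi_{s',\cdot}(x'),\qquad\delta:=|x-x'|+(s-s')^H.
\]
By \eqref{eq:time}, $\|X'_s-x\|_m\le C\delta$. For $r\ge s$ we have $X'_r=\Phi_{s,r}(X'_s)$. Integrating $\nabla\Phi_{s,r}$ along the segment from $x$ to $X'_s$ and using \eqref{eq:jac}, we get
\begin{equation}\label{eq:space}
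\|X_r-X'_r\|_m\le C\delta,\qquad r\in[s,T].
\end{equation}

\textbf{Step 3: increments of $\nabla\Phi$ in $(s,x)$.} By \eqref{eq:jac}, we may assume that $0<\delta\le1$. The matrix $\nabla\Phi_{s',t}(x')=J^F_{s,t}(X')J^F_{s',s}(X')$ differs from $J^F_{s,t}(X')$ by at most $C(s-s')^\gamma$ in $L_m(\Omega)$. It remains to compare $J^F_{s,t}(X')$ with $J^F_{s,t}(X)=\nabla\Phi_{s,t}(x)$.

Let $G:=P_\lambda F$ with $\lambda:=\delta^{1/(d+3)}$. Then $\|G\|_{-1}\le C$, and averaging \eqref{eq:shift} over $z=\lambda\xi$ gives $\|F-G\|_{-1-\eta}\le C\lambda^\eta$. So, by \eqref{eq:diff} with $a=1+\eta$, replacing $F$ by $G$ changes each of the two propagators by at most $C\lambda^\eta$ in $L_m(\Omega)$. By Duhamel's formula,
\[
J^G_{s,t}(X)-J^G_{s,t}(X')=\int_s^tJ^G_{r,t}(X)\big[G(r,X_r)-G(r,X'_r)\big]J^G_{s,r}(X')\,dr .
\]
By \eqref{eq:heat}, $\int_0^T\|\nabla G(r,\cdot)\|_{L_\infty}dr\le C\lambda^{-2-d}$. Proposition~\ref{prop:key} and \eqref{eq:space} therefore bound the last display in $L_m(\Omega)$ by $C\lambda^{-2-d}\delta=C\lambda$. Altogether,
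\[
\|\nabla\Phi_{s,t}(x)-\nabla\Phi_{s',t}(x')\|_m\le C(s-s')^\gamma+C\delta^{\eta/(d+3)} .
\]

Thus Lemma~\ref{lem:Kol} applies on $Q_R$ to $\Phi$ with $\theta=H$, and to $\nabla\Phi$ with $\theta=\min(\gamma,\frac{H\eta}{d+3})$.
\end{proof}

\subsection{Integrals along perturbations of the noise}

\begin{proposition}\label{prop:trace}
Assume \eqref{eq:par} with $p,q<\infty$. Let $R\ge1$, and let $f\in L_qL_p$ be a nonnegative Borel function. There is a Borel function $\Xi_R(f)\in[0,\infty]$ of the path $B$ such that $\E\,\Xi_R(f)\le C\|f\|_{L_qL_p}$ and, for every $\omega$,
\begin{equation}\label{eq:trace}
\int_0^Tf(r,B_r+\psi_r)\,dr\le\Xi_R(f)\,(1+\|\psi\|_{\var})
\end{equation}
for all continuous paths $\psi$ of finite variation with $\sup|\psi|\le R$.
\end{proposition}

\begin{proof}
\textbf{Step 1: smooth $f$.} The field $U(t,x):=\int_t^Tf(r,B_r+x)\,dr$ is $C^1$ and vanishes at $t=T$. The chain rule for $U(r,\psi_r)$ gives
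\[
\int_0^Tf(r,B_r+\psi_r)\,dr=U(0,\psi_0)+\int_0^T\nabla U(r,\psi_r)\cdot d\psi_r .
\]
So \eqref{eq:trace} holds with $\Xi_R(f):=U(0,0)+R\sup_{t\le T,|x|\le R}|\nabla U(t,x)|$. Now apply \eqref{eq:add} with zero drift to $f$ with $a=0$, to $\nabla f$ with $a=1$, and to differences of translates of $\nabla f$ with $a=1+\eta$. In view of \eqref{eq:shift},
\begin{gather*}
\|U(0,0)\|_m+\|\nabla U(t,x)\|_m\le C\|f\|_{L_qL_p},\\
\|\nabla U(t,x)-\nabla U(t',x')\|_m\le C\|f\|_{L_qL_p}\big(|t-t'|^\gamma+|x-x'|^\eta\big).
\end{gather*}
Lemma~\ref{lem:Kol} yields the bound on $\E\,\Xi_R(f)$.

\textbf{Step 2: Borel $f$.} Write $f=\sum_{j\ge1}c_j\one_{E_j}$ with $c_j>0$ and bounded Borel sets $E_j$. Let $\eps>0$. Since $p,q<\infty$, outer regularity provides bounded open sets $O_j\supset E_j$ with $c_j\|\one_{O_j\setminus E_j}\|_{L_qL_p}\le\eps2^{-j}$. Then $g:=\sum_jc_j\one_{O_j}$ satisfies $g\ge f$ everywhere and $\|g\|_{L_qL_p}\le\|f\|_{L_qL_p}+\eps$.

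Each $\one_{O_j}$ is an increasing limit of nonnegative smooth functions. Hence there are smooth $g_k\ge0$ that increase to $g$ at every point. By Fatou's lemma in $r$, \eqref{eq:trace} holds for $f$ with the random variable $\liminf_k\Xi_R(g_k)$. By Fatou's lemma in $\omega$, this variable has mean at most $C(\|f\|_{L_qL_p}+\eps)$. Let $\Xi_R(f)$ be the infimum of these variables over $\eps=1,\frac12,\frac13,\dots$
\end{proof}

\begin{remark}\label{rem:null}
Take for $f$ the indicator of a Borel null set. Then, almost surely, no path $B+\psi$ with $\psi$ continuous and of finite variation spends positive time in that set. So modifying $b$ on a null set almost surely leaves the solutions of \eqref{eq:ode} unchanged, and the main results extend to Lebesgue measurable drifts.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
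\textbf{Step 1: the event $\Omega^*$.} The inequalities \eqref{eq:par} are strict, so they also hold for some finite exponents $\bar p\le p$ and $\bar q\le q$. Extend $b$ by zero to $\R^{1+d}$, and let $b^n$ be its convolution with a standard compactly supported mollifier in $(t,x)$. Then $b^n$ is smooth and $\|b^n\|_{L_qL_p}\le\|b\|_{L_qL_p}$. Mollifications converge locally in $L_{\bar q}L_{\bar p}$. We can therefore take the $n$th mollification scale so small that
\[
f^n:=|b-b^n|\one_{\{|x|\le n\}}\quad\text{satisfies}\quad\|f^n\|_{L_{\bar q}L_{\bar p}}\le4^{-n}.
\]
Let $\Phi^n$ be the flow of $b^n$. Put $e_{n,R}:=\Xi_R(f^n)$, where Proposition~\ref{prop:trace} is used with the exponents $\bar p,\bar q$. Then $\E e_{n,R}\le C4^{-n}$, and $\E\Lambda_{R,\kappa}(b^n)\le C$ by Proposition~\ref{prop:flow}.

Let $\Omega^*$ be the event on which, for all $R\in\N$ and all rational $\kappa\in(0,H)$,
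\begin{equation}\label{eq:event}
\sum_n\big(2^ne_{n,R}+2^{-n}\Lambda_{R,\kappa}(b^n)\big)<\infty
\quad\text{and}\quad
\liminf_n\Lambda_{R,\kappa}(b^n)<\infty .
\end{equation}
Both quantities have finite mean, the second by Fatou's lemma. Hence $\P(\Omega^*)=1$.

Fix $\omega\in\Omega^*$, a starting point $(s,x)$ and a rational $\kappa\in(0,H)$. Let $y$ be a continuous path on $[s,T]$ such that $y-B$ has finite variation and $\sup|y|+\sup|B|\le R$. Extending $y-B$ to $[0,s]$ as a constant, we get from \eqref{eq:trace} that
\begin{equation}\label{eq:error}
\int_s^T|b-b^n|(r,y_r)\,dr\le e_{n,R}\,(1+\|y-B\|_{\var}),\qquad n\ge R.
\end{equation}

\textbf{Step 2: uniqueness.} Let $y$ be a solution from $(s,x)$. Then $y-B$ is absolutely continuous, so \eqref{eq:error} holds for some $R\in\N$. The map $\Psi_{r,t}(z):=\Phi^n_{r,t}(z+B_r)-B_t$ is the flow of the classical equation $\dot z=b^n(r,z+B_r)$. It is therefore $C^1$ in $(r,z)$, with
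\[
\partial_r\Psi_{r,t}(z)=-\nabla\Psi_{r,t}(z)\,b^n(r,z+B_r).
\]
Integrating the derivative of $r\mapsto\Psi_{r,t}(y_r-B_r)$ over $[s,t]$ gives the Alekseev--Gr\"obner formula
\[
y_t-\Phi^n_{s,t}(x)=\int_s^t\nabla\Phi^n_{r,t}(y_r)\,(b-b^n)(r,y_r)\,dr .
\]
By \eqref{eq:error} and \eqref{eq:event},
\begin{equation}\label{eq:limit}
\sup_{t\in[s,T]}|y_t-\Phi^n_{s,t}(x)|\le\Lambda_{R,\kappa}(b^n)\,e_{n,R}\,(1+\|y-B\|_{\var})\longrightarrow0 .
\end{equation}
Thus every solution from $(s,x)$ equals $\lim_n\Phi^n_{s,\cdot}(x)$, and there is at most one.

\textbf{Step 3: existence.} Put $y^n:=\Phi^n_{s,\cdot}(x)$. By \eqref{eq:event} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $y$. Let $n$ run through this subsequence, and choose $R\in\N$ with $\sup|y^n|+\sup|B|\le R$ along it. Write $e_k:=e_{k,R}$ and
\[
v_n:=\|y^n-B\|_{\var}=\int_s^T|b^n(r,y^n_r)|\,dr<\infty.
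\]
For $n,k\ge R$, two applications of \eqref{eq:error} give
\[
\int_s^T|b^n-b^k|(r,y^n_r)\,dr\le(e_n+e_k)(1+v_n).
\]
Choose $k\ge R$ with $e_k\le\frac14$. Then $v_n\le T\sup|b^k|+\frac12(1+v_n)$ for large $n$. Hence $v:=\sup_nv_n$ is finite, and $\|y-B\|_{\var}\le v$. So \eqref{eq:error} also applies to $y$, and for all $n,k\ge R$,
\[
\int_s^T|b^n(r,y^n_r)-b(r,y_r)|\,dr\le(e_n+2e_k)(1+v)+\int_s^T|b^k(r,y^n_r)-b^k(r,y_r)|\,dr .
\]
Letting $n\to\infty$ and then $k\to\infty$, we see that $b(\cdot,y)$ is integrable and is the limit of $b^n(\cdot,y^n)$ in $L_1([s,T])$. Passing to the limit in the equation for $y^n$ shows that $y$ is a solution from $(s,x)$. This proves (i).

\textbf{Step 4: measurability.} By \eqref{eq:limit}, on $\Omega^*$ the full sequence $\Phi^n_{s,t}(x)$ converges to $\Phi_{s,t}(x)$ for all $(s,t,x)$. Each $\Phi^n$ is jointly measurable, and $\Phi^n_{s,t}(x)$ is a continuous function of $(B_r-B_s)_{r\in[s,t]}$. This proves (ii).
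\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose first that $b^1$ and $b^2$ are smooth. For $\theta\in[0,1]$, let $X^{(\theta)}$ be the solution with drift $b^{(\theta)}:=(1-\theta)b^1+\theta b^2$ and initial value $(1-\theta)x^1+\theta x^2$. Put $Y:=\partial_\theta X^{(\theta)}$, so that $Y_0=x^2-x^1$. Fix a number $D>\|b^1-b^2\|_{-1}$. The vector $(Y_t,D)\in\R^{d+1}$ solves the linear equation with coefficient $F(t,X^{(\theta)}_t)$, where
\[
F:=\begin{pmatrix}\nabla b^{(\theta)}&(b^2-b^1)/D\\0&0\end{pmatrix},\qquad\|F\|_{-1}\le C.
\]
With $J:=J^F(X^{(\theta)})$, we thus have $|Y_t-Y_s|\le|J_{s,t}-\Id|\,|J_{0,s}|\,(|Y_0|+D)$. By Proposition~\ref{prop:key},
\[
\|Y_t-Y_s\|_m\le C(|x^1-x^2|+D)(t-s)^\gamma .
\]
Integrating in $\theta$ and letting $D\downarrow\|b^1-b^2\|_{-1}$ gives the first estimate.

For general drifts, mollify $b^1$ and $b^2$ as in the previous proof, with the same scales. This increases neither $\|b^i\|_{L_qL_p}$ nor $\|b^1-b^2\|_{-1}$. The first estimate then follows from \eqref{eq:limit} and Fatou's lemma. The second follows from the first by Lemma~\ref{lem:Kol}.
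\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The restriction of $\Phi_{s,\cdot}(x)$ to $[u,T]$ is a solution from $(u,\Phi_{s,u}(x))$, so the semiflow property follows from uniqueness. For the continuity estimate, it suffices to consider $R\in\N$ and rational $\kappa$. Each $\Phi^n$ satisfies the estimate with the constant $\Lambda_{R,\kappa}(b^n)$. By \eqref{eq:limit}, $\Phi$ satisfies it with $\liminf_n\Lambda_{R,\kappa}(b^n)$, which is finite on $\Omega^*$.
\end{proof}

\end{document}
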